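\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d_+}
\newcommand{\X}{\mathbf{X}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Bc}{\mathcal{B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Harmonic maps with small BMO data]{Harmonic maps with small BMO boundary data: a short proof via Green potentials}
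\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weakly harmonic maps, BMO, Green potential, maximum principle}

\begin{abstract}
Diebou Yomgne and Koch proved that the Dirichlet problem for harmonic maps from the half-space into a closed manifold has a unique small solution when the data are small in $L^\infty$ or in $BMO$. We give a short proof. The size of a map is measured by the Green potential of its energy density, and the linear estimates then reduce to the maximum principle and the formula for $\Delta|w|^2$. Neither the Carleson measure characterization of $BMO$ nor any decomposition of the Green kernel is needed. Uniqueness is obtained in a larger class, and the proof carries over to bounded $C^{1,\alpha}$ domains.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of main results}

Let $\Rd=\{x=(x',x_d):x'\in\R^{d-1},\ x_d>0\}$, $d\ge2$, and let $N\subset\R^m$ be a smooth closed submanifold with second fundamental form $\Gamma$. Given a measurable map $f:\R^{d-1}\to N$, we look for $u:\Rd\to N$ with
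\begin{equation}\label{eq:D}
-\Delta u=\Gamma(u)(\nabla u,\nabla u)\ \text{ in }\Rd,\qquad u=f\ \text{ on }\partial\Rd .
\end{equation}

For data in a small geodesic ball, existence and uniqueness go back to Hildebrandt, Kaul and Widman \cite{HKW} and to J\"ager and Kaul \cite{JK}. Rough data in such a ball were studied by Avil\'es, Choi and Micallef \cite{ACM} and by Kendall \cite{Ke}. Struwe \cite{St} and Moser \cite{Mo} assumed smallness of the energy instead. Diebou Yomgne and Koch \cite{DK} required only smallness of
\[
\|f\|_{BMO}=\sup_B\frac1{|B|}\int_B|f-f_B|,
\]
where $B$ runs over the balls of $\R^{d-1}$ and $f_B$ is the mean of $f$ on $B$. Such data may have infinite energy and need not lie in a small ball. Their method descends from the parabolic theory of Koch and Tataru \cite{KT}, Koch and Lamm \cite{KL} and Wang \cite{Wa}.

Let $P$ be the Poisson kernel and $G$ the Green function of $\Rd$, and put
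\[
\Hc f(x)=\int_{\R^{d-1}}P(x,y')f(y')\,dy',\qquad \Gc F(x)=\int_{\Rd}G(x,y)F(y)\,dy .
\]
Throughout, $v=\Hc f$. As in \cite{DK}, problem \eqref{eq:D} is read as an integral equation.

\begin{definition}
A \emph{solution} of \eqref{eq:D} is a locally Lipschitz map $u:\Rd\to N$ such that
\begin{equation}\label{eq:int}
u=v+\Gc\big[\Gamma(u)(\nabla u,\nabla u)\big],
\end{equation}
the integral being absolutely convergent at every point. The space $\X$ consists of the locally Lipschitz maps $u:\Rd\to\R^m$ for which $\|u\|_\X=\|u\|_\infty+|u|_\X$ is finite, where
\[
|u|_\X=\|x_d\nabla u\|_\infty+\sup_{x\in\Rd}\bigg(x_d^{1-d}\int_{B_{x_d}(x')\times(0,x_d)}y_d|\nabla u|^2\,dy\bigg)^{1/2}.
\]
\end{definition}

The following are the two main theorems of \cite{DK}. All constants depend only on $d$ and $N$.

\begin{theorem}\label{thm1}
There are $\varepsilon,r,C>0$ such that, if $\|f\|_\infty\le\varepsilon$, problem \eqref{eq:D} has exactly one solution with $\|u\|_\X\le r$. This solution is smooth and $\|u\|_\X\le C\|f\|_\infty$.
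\end{theorem}

\begin{theorem}\label{thm2}
There are $\varepsilon_0,c,\delta>0$, with $c\varepsilon_0\le\delta$, such that, if $\|f\|_{BMO}\le\varepsilon_0$, problem \eqref{eq:D} has a smooth solution $u\in\X$ with
\[
\|u-v\|_\X\le c\|f\|_{BMO}.
\]
It converges nontangentially to $f$ almost everywhere. It is the only solution with $\|u-v\|_\X\le c\varepsilon_0$, and even the only one with $\|u-v\|_\infty\le\delta$.
\end{theorem}

Uniqueness under a bound on $\|u-v\|_\infty$ alone goes beyond the statement in \cite{DK}.

The proof in \cite{DK}, the only one we know of, iterates in $\X$, and most of its work goes into the linear theory of that space. It uses Fefferman's Carleson measure characterization of $BMO$ \cite{FS}, a splitting of the data into near and far parts, and a mapping theorem for $\Gc$. The last is proved by cutting $\Rd$ into four regions and estimating $G$ and $\nabla G$ on each. We avoid all of this by iterating on the right-hand side $F$ of the equation, in the norm
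\[
\|F\|_*=\sup_{\Rd}\Gc|F| .
\]
For $w=\Gc F$ the bound $|w|\le\|F\|_*$ is now trivial, and the bound $\Gc|\nabla w|^2\le\|F\|_*^2$ follows by computing $\Delta|w|^2$. These two bounds give the contraction. The data enter only through the function $\varphi=\Hc|f|^2-|v|^2$, which controls the energy of $u$, its distance to $N$ and its boundary values at once.

Several ingredients are borrowed. The extension of $\Gamma$ by the Hessian of the nearest point projection, and the subharmonicity argument which keeps $u$ in $N$, are those of \cite{DK,Wa}. The quantity $\sup\varphi^{1/2}$ is Garsia's norm, whose link with Green potentials is classical \cite[Chapter VI]{Ga}. A barrier like $\varphi$ was used in \cite{ACM} for maps into a convex ball. Our energy inequality \eqref{eq:energy} has a counterpart in \cite{DK} with the weight $y_d$ in place of $G(x,y)$. The inequality and the resulting contraction are deterministic versions of an argument of Tevzadze \cite[Proposition 1]{Te} for quadratic backward stochastic differential equations, which Kramkov and Pulido \cite{KP} extended to small $BMO$ terminal values. Our contribution is to show that this point of view replaces the harmonic analysis in \cite{DK}.

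Sections \ref{sec2} and \ref{sec3} contain the proof, and Section \ref{sec4} transfers it to bounded domains. The perturbation theorem for strictly stable maps in \cite[Section 4]{DK} is a separate result and is not treated here.

\section{Preliminaries and auxiliary results}\label{sec2}

Laplacians are taken in the sense of distributions. We use Fatou's theorem: the Poisson integral of a bounded function converges to it nontangentially almost everywhere. We also use interior regularity: if $F\in L^\infty_{loc}$ and $\Gc|F|$ is finite, then $\Gc F\in C^{1,\beta}_{loc}$ for every $\beta<1$, and $-\Delta\Gc F=F$.

With $\bar y=(y',-y_d)$, the Green function is
\[
G(x,y)=\frac1{2|\mathbb S^{d-1}|}\int_{|x-y|^2}^{|x-\bar y|^2}t^{-d/2}\,dt .
\]
The interval of integration has length $4x_dy_d$. If $y\in B_{x_d}(x')\times(0,x_d)$, then $|x-\bar y|\le3x_d$, so $G(x,y)\ge C^{-1}x_d^{1-d}y_d$. Hence
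\begin{equation}\label{eq:X}
|u|_\X\le\|x_d\nabla u\|_\infty+C\sup_{\Rd}\big(\Gc|\nabla u|^2\big)^{1/2}.
\end{equation}

We need two standard forms of the maximum principle.

\begin{lemma}\label{lem:max}
Let $s$ and $h$ be continuous on $\Rd$.
\begin{enumerate}
\item[(i)] If $s\ge0$ and $-\Delta s\ge\mu\ge0$ with $\mu\in L^\infty_{loc}$, then $\Gc\mu\le s$.
\item[(ii)] If $h$ is bounded and subharmonic, and $h(x',t)\to0$ as $t\downarrow0$ for almost every $x'$, then $h\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $E\subset\Rd$ be compact. The function $\Gc(\mu\mathbf 1_E)-s$ is subharmonic. It lies below $\Gc(\mu\mathbf 1_E)$, which vanishes at the boundary and at infinity, so it is nonpositive. Let $E$ increase to $\Rd$.

(ii) The maximum principle for bounded functions on a half-space gives $h(x',x_d+t)\le\Hc[h(\cdot,t)](x)$ for $t>0$. Let $t\downarrow0$ and use dominated convergence.
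\end{proof}

\subsection{The homogeneous problem}

Since $N$ is compact, $f$ is bounded. Its variance with respect to the probability measure $P(x,y')\,dy'$ is
\[
\varphi(x)=\int P(x,y')|f(y')-v(x)|^2\,dy'=\Hc|f|^2(x)-|v(x)|^2 .
\]
By Fatou's theorem, $\varphi\to0$ nontangentially almost everywhere. We put $\eta=\sup\varphi^{1/2}$.

\begin{lemma}\label{lem:v}
We have
\begin{gather}
2\,\Gc|\nabla v|^2\le\varphi,\qquad \dist(v,N)^2\le\varphi,\qquad x_d|\nabla v|\le d\,\eta,\label{eq:v}\\
\eta\le\|f\|_\infty,\qquad \eta^2\le C\|f\|_{BMO}.\label{eq:eta}
\end{gather}
\end{lemma}

\begin{proof}
Since $-\Delta\varphi=2|\nabla v|^2$, the first bound is Lemma \ref{lem:max}(i). The second holds because $f$ takes values in $N$. Like every positive harmonic function, $P(\cdot,y')$ satisfies $x_d|\nabla_xP|\le d\,P$. The third bound follows from this, the formula $\nabla v(x)=\int(f-v(x))\otimes\nabla_xP\,dy'$ and the Cauchy--Schwarz inequality.

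Next, $\varphi(x)\le\int P(x,\cdot)|f-a|^2$ for every $a\in\R^m$. Taking $a=0$ gives $\eta\le\|f\|_\infty$. For the last bound let $B_k$ be the ball of radius $2^kx_d$ about $x'$, and take $a=f_{B_0}$. Then
\[
P(x,\cdot)\le C\sum_{k\ge0}2^{-k}\frac{\mathbf 1_{B_k}}{|B_k|},\qquad
\frac1{|B_k|}\int_{B_k}|f-a|\le C(k+1)\|f\|_{BMO},
\]
the latter because $|f_{B_{j+1}}-f_{B_j}|\le2^{d-1}\|f\|_{BMO}$ for every $j$. As $|f-a|\le\diam N$, summing over $k$ gives $\varphi(x)\le C\|f\|_{BMO}$.
\end{proof}

\subsection{The Poisson equation}

\begin{lemma}\label{lem:w}
Let $F\in L^\infty_{loc}(\Rd,\R^m)$. Suppose that $\Gc|F|$ is finite and $w=\Gc F$ is bounded. Then
\begin{align}
\Gc|\nabla w|^2&\le\|w\|_\infty\,\Gc|F|,\label{eq:energy}\\
\|x_d\nabla w\|_\infty&\le C\big(\|w\|_\infty+\|x_d^2F\|_\infty\big).\label{eq:grad}
\end{align}
\end{lemma}

\begin{proof}
The function $s=\|w\|_\infty\Gc|F|-\frac12|w|^2$ is nonnegative, since $|w|\le\Gc|F|$. Moreover
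\[
-\Delta s=\|w\|_\infty|F|-w\cdot F+|\nabla w|^2\ge|\nabla w|^2 .
\]
Lemma \ref{lem:max}(i) gives \eqref{eq:energy}. For \eqref{eq:grad}, take $R=x_d/2$ in the interior estimate
\[
R|\nabla w(x)|\le C\big(\|w\|_{L^\infty(B_R(x))}+R^2\|\Delta w\|_{L^\infty(B_R(x))}\big),
\]
which is \cite[Theorem 3.9]{GT} applied to mollifications of $w$.
\end{proof}

In particular,
\begin{equation}\label{eq:lin}
|\Gc F|\le\|F\|_*,\qquad \Gc|\nabla\Gc F|^2\le\|F\|_*^2 .
\end{equation}
For $u=v+w$ we have $|\nabla u|^2\le2|\nabla v|^2+2|\nabla w|^2$, so \eqref{eq:v} and \eqref{eq:energy} give
\begin{equation}\label{eq:key}
\Gc|\nabla u|^2\le\varphi+2\|w\|_\infty\,\Gc|F| .
\end{equation}

\subsection{Reformulation of the problem}

Choose $\rho>0$ and $\Pc\in C_c^\infty(\R^m,\R^m)$ such that $\Pc$ is the nearest point projection onto $N$ on the set $U=\{\dist(\cdot,N)<\rho\}$. For $p\in U$, the range of $D\Pc(p)$ is tangent to $N$ at $\Pc(p)$, while $p-\Pc(p)$ is normal there. On vectors tangent to $N$ one has $\Gamma=-D^2\Pc$; see \cite[Appendix to Chapter 2]{Si}. Thus
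\[
Q(u)=-\sum_{i=1}^dD^2\Pc(u)(\partial_iu,\partial_iu)
\]
is defined for every locally Lipschitz $u:\Rd\to\R^m$, and equals $\Gamma(u)(\nabla u,\nabla u)$ when $u$ takes values in $N$. We shall solve
\begin{equation}\label{eq:ext}
u=v+\Gc Q(u)
\end{equation}
and then check the constraint. If $K\ge1$ bounds $D^2\Pc$ and $D^3\Pc$, then $|Q(u)|\le K|\nabla u|^2$ and
\begin{equation}\label{eq:Q}
|Q(u_1)-Q(u_2)|\le K|u_1-u_2||\nabla u_1|^2+K\big(|\nabla u_1|+|\nabla u_2|\big)|\nabla(u_1-u_2)| .
\end{equation}

\begin{lemma}\label{lem:contr}
Let $\eta\le1/(16K)$. For $j=1,2$ let $u_j=v+\Gc F_j$, where $F_j\in L^\infty_{loc}$ and $\|F_j\|_*<\infty$, and suppose that $\Gc|\nabla u_j|^2\le4\eta^2$. Then
\[
\|Q(u_1)-Q(u_2)\|_*\le\tfrac12\|F_1-F_2\|_* .
\]
\end{lemma}

\begin{proof}
Put $a=\|F_1-F_2\|_*$. By \eqref{eq:lin}, $|u_1-u_2|\le a$ and $\Gc|\nabla(u_1-u_2)|^2\le a^2$. Integrate \eqref{eq:Q} against $G(x,y)\,dy$ and use the Cauchy--Schwarz inequality. The result is at most $K(4\eta^2+4\eta)a\le a/2$.
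\end{proof}

\section{Proofs of the main results}\label{sec3}

Both theorems follow from one statement. We fix $\delta=1/(4K)$.

\begin{proposition}\label{prop}
There is $\eta_0>0$ such that, if $\eta\le\eta_0$, problem \eqref{eq:D} has exactly one solution with $\|u-v\|_\infty\le\delta$. It is smooth and satisfies
\[
|u-v|\le2K\varphi,\qquad \|u-v\|_\X\le C\eta^2,\qquad |u|_\X\le C\eta .
\]
\end{proposition}

\begin{proof}
We take $\eta_0\le1/(16K)$ with $2\eta_0<\rho$, and decrease it once more in Step 1.

\smallskip
\textbf{Step 1.} \emph{Existence for \eqref{eq:ext}.} Let
\[
\Bc=\big\{F:\Rd\to\R^m\ :\ \|F\|_*\le\eta,\ \ \|x_d^2F\|_\infty\le\eta\big\}.
\]
This set is complete for $\|\cdot\|_*$. Indeed, a Cauchy sequence is Cauchy in $L^1(G(x,y)\,dy)$ for a fixed $x$, so a subsequence converges almost everywhere, and Fatou's lemma applies.

Let $F\in\Bc$ and $u=v+\Gc F$. By \eqref{eq:key}, \eqref{eq:v} and \eqref{eq:grad},
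\begin{equation}\label{eq:ball}
\Gc|\nabla u|^2\le3\eta^2,\qquad x_d|\nabla u|\le C\eta ,
\end{equation}
and therefore
\begin{equation}\label{eq:self}
\|Q(u)\|_*+\|x_d^2Q(u)\|_\infty\le C\eta^2 .
\end{equation}
For $\eta_0$ small, the map $F\mapsto Q(v+\Gc F)$ thus sends $\Bc$ into itself. It is a contraction by Lemma \ref{lem:contr}. If $F$ is its fixed point, then $u=v+\Gc F$ solves \eqref{eq:ext}, and $\|u-v\|_\infty\le\eta\le\delta$.

From \eqref{eq:X} and \eqref{eq:ball} we get $|u|_\X\le C\eta$. Since $F=Q(u)$ obeys \eqref{eq:self}, the estimates \eqref{eq:X}, \eqref{eq:grad} and \eqref{eq:lin} give $\|u-v\|_\X\le C\eta^2$. Finally, $u\in C^{1,\beta}_{loc}$ and $-\Delta u=Q(u)$, so $u$ is smooth by Schauder theory.

\smallskip
\textbf{Step 2.} \emph{A pointwise bound, and uniqueness.} Let $u$ be any locally Lipschitz solution of \eqref{eq:ext} with $\Gc|Q(u)|$ finite and $\|u-v\|_\infty\le\delta$. By \eqref{eq:key},
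\[
\Gc|\nabla u|^2\le\varphi+2\delta\,\Gc|Q(u)|\le\varphi+\tfrac12\,\Gc|\nabla u|^2 .
\]
The first inequality shows that $\Gc|\nabla u|^2$ is finite, so the last term can be absorbed:
\begin{equation}\label{eq:point}
\Gc|\nabla u|^2\le2\varphi,\qquad |u-v|\le\Gc|Q(u)|\le2K\varphi .
\end{equation}
If $u_1,u_2$ are two such solutions, Lemma \ref{lem:contr} therefore applies with $F_j=Q(u_j)$. It gives $F_1=F_2$, whence $u_1=u_2$.

\smallskip
\textbf{Step 3.} \emph{The constraint.} Let $u$ be the map from Step 1. By \eqref{eq:v} and \eqref{eq:point},
\[
\dist(u,N)\le\varphi^{1/2}+2K\varphi\le2\varphi^{1/2}<\rho .
\]
So $u$ takes values in $U$, and $z=u-\Pc(u)$ satisfies $|z|^2\le4\varphi$. By the chain rule,
\[
\Delta z=\Delta u+Q(u)-D\Pc(u)\Delta u=-D\Pc(u)\Delta u .
\]
This vector is tangent to $N$ at $\Pc(u)$ and $z$ is normal there, so $\Delta|z|^2=2|\nabla z|^2\ge0$. Since $\varphi$ is bounded and has boundary limit zero almost everywhere, Lemma \ref{lem:max}(ii) gives $z=0$. Hence $u$ takes values in $N$ and solves \eqref{eq:int}.
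\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

By \eqref{eq:eta}, $\eta\le\|f\|_\infty\le\varepsilon$. If $\varepsilon\le\eta_0$, Proposition \ref{prop} provides a smooth solution with
\[
\|u\|_\X\le\|v\|_\infty+\|u-v\|_\infty+|u|_\X\le C\|f\|_\infty .
\]
Take $r=\delta/2$, and $\varepsilon\le r$ so small that $C\varepsilon\le r$. Every solution with $\|u\|_\X\le r$ has $\|u-v\|_\infty\le\delta$, so it coincides with this one.\qed

\subsection{Proof of Theorem \ref{thm2}}

By \eqref{eq:eta}, $\eta^2\le C\|f\|_{BMO}$, so Proposition \ref{prop} applies if $\varepsilon_0$ is small. It provides a smooth solution $u\in\X$ with $\|u-v\|_\X\le c\|f\|_{BMO}$, where $c$ does not depend on $\varepsilon_0$. Decrease $\varepsilon_0$ so that $c\varepsilon_0\le\delta$. Both uniqueness assertions are then contained in the proposition. The boundary values follow from $|u-v|\le2K\varphi$ and Fatou's theorem.\qed

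\medskip
The following remarks are not needed for the theorems.

\begin{remark}
The John--Nirenberg inequality gives $|B_k|^{-1}\int_{B_k}|f-a|^2\le C(k+1)^2\|f\|_{BMO}^2$ in the proof of Lemma \ref{lem:v}. Then $\eta\le C\|f\|_{BMO}$, and Proposition \ref{prop} yields $|u|_\X\le C\|f\|_{BMO}$ and $\|u-v\|_\X\le C\|f\|_{BMO}^2$.
\end{remark}

\begin{remark}\label{rem:pde}
Uniqueness does not depend on the integral formulation. Let $u:\Rd\to N$ be a locally Lipschitz distributional solution of the equation in \eqref{eq:D}, with $u(\cdot,t)\to f$ almost everywhere. Suppose that $w=u-v$ satisfies $|w|\le\delta$. Then
\[
-\Delta(\varphi-|w|^2)=2|\nabla v|^2+2|\nabla w|^2-2w\cdot Q(u)\ge\tfrac12|\nabla u|^2 .
\]
Part (ii) of Lemma \ref{lem:max} gives $|w|^2\le\varphi$, and part (i) then gives $\Gc|\nabla u|^2\le2\varphi$. Hence $w-\Gc Q(u)$ is bounded and harmonic, with boundary limit zero almost everywhere. It vanishes by part (ii), which is \eqref{eq:int}.
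\end{remark}

\begin{remark}
In \cite{DK} the potential term in \eqref{eq:int} is described as continuous up to the boundary. By \eqref{eq:point} this holds at continuity points of $f$, but it can fail elsewhere. Let $N$ be the unit circle and $f=e^{i\theta\sgn x_1}$ with $\theta>0$ small. By Remark \ref{rem:pde} the solution is $u=e^{i\theta\Hc(\sgn x_1)}$. Then $u-v=1-\cos\theta$ on $\{x_1=0\}$, while $u-v$ tends to zero at all other boundary points.
\end{remark}

\section{Small data in bounded domains}\label{sec4}

Let $\Omega\subset\R^d$, $d\ge3$, be a bounded $C^{1,\alpha}$ domain, with Poisson kernel $P$ and Green function $G$. For $x\in\Omega$ let $\varrho(x)=\dist(x,\partial\Omega)$, and let $\xi_x$ be a nearest boundary point. Define $BMO(\partial\Omega)$ with surface balls. The substitute for $\X$ in \cite{DK} is the space $\W$ with norm
\[
\|u\|_\W=\|u\|_\infty+\|\varrho\nabla u\|_\infty+\sup_{x\in\Omega}\bigg(\varrho(x)^{1-d}\int_{\Omega\cap B_{\varrho(x)}(\xi_x)}\varrho|\nabla u|^2\,dy\bigg)^{1/2}.
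\]

\begin{theorem}
Theorems \ref{thm1} and \ref{thm2} hold on $\Omega$, with $\W$ in place of $\X$ and with constants depending on $\Omega$ and $N$.
\end{theorem}

\begin{proof}
We quote two facts about the Laplacian on $\Omega$. First,
\[
P(x,\zeta)\le\frac{C\varrho(x)}{|x-\zeta|^d},\qquad
G(x,y)\ge\frac{\varrho(x)\varrho(y)}{C\max\{|x-y|,\varrho(x),\varrho(y)\}^d};
\]
see \cite{Wi,Bo} and the account in \cite[Section 6]{Fr}. Second, Fatou's theorem holds, and a bounded harmonic function with nontangential limit zero almost everywhere vanishes \cite{HW}.

Replace $x_d$ by $\varrho(x)$ in the proofs above. The shape of the domain then matters in only three places.

\emph{Inequality \eqref{eq:X}.} If $y\in\Omega\cap B_{\varrho(x)}(\xi_x)$, the maximum above is at most $2\varrho(x)$. So $G(x,y)\ge C^{-1}\varrho(x)^{1-d}\varrho(y)$, as required.

\emph{The $BMO$ bound in \eqref{eq:eta}.} Let $B_k$ be the surface ball of radius $2^k\varrho(x)$ about $\xi_x$. Surface measure is doubling, and $|B_k|\le C(2^k\varrho(x))^{d-1}$. Also $|x-\zeta|\ge\max\{\varrho(x),\frac12|\zeta-\xi_x|\}$ for $\zeta\in\partial\Omega$. Hence both displayed inequalities in the proof of Lemma \ref{lem:v} remain valid.

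\emph{The use of Lemma \ref{lem:max}(ii) in Step 3.} The subharmonic function $|z|^2$ lies below the superharmonic function $4\varphi$, and hence below its greatest harmonic minorant $h$ \cite[Chapter 3]{AG}. Since $0\le h\le4\varphi$, the second fact gives $h=0$. So $z=0$.
\end{proof}

\end{document}
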